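\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\title[K3-surfaces with nonsymplectic symmetry]
{K3-surfaces with nonsymplectic symmetry:\\ Unirationality of moduli by Mori-reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

If a finite group acts on a complex K3-surface without preserving the holomorphic 2-form, then the quotient is usually rational, and one can hope to describe the K3-surface by simplifying the quotient. Frantzen and Huckleberry (\cite{FH}) posed the problem of describing the moduli space when the group is the product of an antisymplectic involution and a symplectic group $H$. They solved it by Mori-reduction for $H=C_3\ltimes C_7$, where the moduli space is a rational curve.

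Since then Brandhorst and Hofmann (\cite{BH}) have enumerated the deformation classes of finite nonsymplectic actions by a computer-aided study of lattices. This presents each moduli space as an open subset of an arithmetic quotient. It does not tell us whether the surfaces can be written down in terms of free parameters, i.e., whether the moduli space is unirational. Here we prove that this is so for purely nonsymplectic automorphisms of every order, and for a large class of other groups. Apart from the known cases of orders two and three, the proofs use no classification of automorphisms.

\subsection{Notation}
Let $X$ be a K3-surface with nowhere vanishing 2-form $\omega$, and let $G\subset\mathrm{Aut}(X)$ be a finite group. It acts on $\omega$ by a character $\chi$, which we always assume to be nontrivial. The action is \emph{purely nonsymplectic} if $\chi$ is injective. Two pairs $(X,G)$ and $(X',G')$ are equivalent if some isomorphism $X\to X'$ carries $G$ to $G'$. By $\mathcal M$ we denote an irreducible component of the moduli space of such pairs. It is a Zariski open subset of an arithmetic quotient of a domain of type IV if $\chi$ has order two, and of a complex ball otherwise (\cite[\S3]{BH}, \cite[\S2]{AEH}).

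We put $Y=X/G$ and $B=\sum(1-\frac1{r_i})B_i$, where the $B_i$ are the branch curves of $X\to Y$ and the $r_i$ are their ramification indices. The pair $(Y,B)$ is klt and $K_Y+B\equiv0$.

\subsection{Statement of results}

\begin{mainthm}\label{cyclic}
For every $n\geq2$, every irreducible component of the moduli space of K3-surfaces with a purely nonsymplectic automorphism of order $n$ is unirational.
\end{mainthm}

For $n=2$ this is a theorem of Ma (\cite{Ma1}), the case of Enriques surfaces being due to Kond\=o (\cite{Ko}). Ma later proved rationality for all but two of the 75 spaces (\cite{Ma2}). For $n=3$, Ma, Ohashi and Taki (\cite{MOT}) showed that 22 of the 24 spaces are rational and that the other two are unirational. They expressed the expectation that analogous results hold for other nonsymplectic symmetries. These works treat the families one at a time. In higher order, explicit equations are known for various families. For example, those of \cite{ACV} cover all positive-dimensional families with $\varphi(n)=8,10$, except for one family of order eleven.

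We give a uniform argument for all $n\geq4$. By \cite{BH} this concerns several hundred deformation classes, among them 79 of order four and 150 of order six.

For groups which contain symplectic elements we prove the following. Call $x\in X$ an \emph{odd dihedral point} if its isotropy group acts on $T_xX$ as a dihedral reflection group of order $2k$ with $k\geq3$ odd.

\begin{mainthm}\label{groups}
Suppose that the curves which are fixed pointwise by nontrivial central elements of $G$ support a divisor of positive self-intersection, and that $X$ has no odd dihedral point. Then the component $\mathcal M$ containing $(X,G)$ is unirational.
\end{mainthm}

The first condition holds as soon as a nontrivial central element fixes a curve of genus at least two. It is similar to the condition under which compactifications are constructed in \cite{AEH}. The second condition is automatic if $G$ is nilpotent or if $\chi$ has odd order. We do not know whether $\mathcal M$ is unirational for all the remaining groups, and we do not address rationality.

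\subsection{Application to the case $G=\langle\sigma\rangle\times H$}
In the setting of \cite{FH} we obtain the following result.

\begin{corollary}
Let $H$ be a finite group which has no dihedral subgroup of order $2p$ with $p$ an odd prime. Consider K3-surfaces with a symplectic $H$-action centralized by an antisymplectic involution $\sigma$ which fixes a curve of genus at least two. Then every component of their moduli space is unirational.
\end{corollary}

\begin{proof}
The fixed curve has positive self-intersection. A dihedral subgroup of $\langle\sigma\rangle\times H$ of order $2k$, with $k\geq3$ odd, has trivial center and would therefore embed in $H$. So Theorem \ref{groups} applies.
\end{proof}

The paper is organized as follows. In \S\ref{methods} we study rational surfaces $Z$ with a boundary $\Delta\equiv-K_Z$. We show that they depend on free parameters if $\Delta$ is big, and we find $(-1)$-curves whose contraction keeps the crossings of $\Delta$ normal. In \S\ref{fine} this is applied to resolutions of $Y$. Theorem \ref{groups} follows quickly. For Theorem \ref{cyclic} the main difficulty is that $\Delta$ may be negative definite, as for the log Enriques surfaces of \cite{Z}. We reduce this case to a Halphen pencil of index $m\leq12$ and use the modular curve $X_1(m)$. This curve is rational unless $m=11$, and for $m=11$ one more contraction makes the boundary big.

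\section{General Methods}\label{methods}

We use the minimal model program for klt surfaces as in \cite{KM}, and we abbreviate ``simple normal crossing'' to snc.

\subsection{Rational surfaces with an anticanonical boundary}

\begin{definition}
A pair $(Z,\Delta)$ is \emph{admissible} if $Z$ is a smooth projective rational surface, $\Delta=\sum a_iC_i$ is a $\mathbb Q$-divisor with snc support and $0<a_i<1$, and $K_Z+\Delta\equiv0$.
\end{definition}

We write $b_i=-C_i^2$. If $C_i$ is rational, then adjunction gives
\begin{equation}\label{adj}
b_ia_i=b_i-2+\sum_{j\neq i}a_j\,C_i\cdot C_j .
\end{equation}
In particular $a_i\geq\frac13$ if $b_i\geq3$, and $a_i\geq\frac12$ if $b_i\geq4$.

\begin{lemma}\label{contract}
Let $Z$ be a smooth projective surface and $(Z,N)$ a klt pair with $N\geq0$. Let $Q$ be a reduced negative definite curve on whose components $K_Z+N$ has degree zero. Then $Q$ can be contracted to a projective surface with quotient singularities. The curve $Q$ is an snc forest of smooth rational curves, and a $(-1)$-curve in $Q$ meets the rest of $Q$ in at most two points.
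\end{lemma}

\begin{proof}
Some component of $Q$ has negative intersection with $Q$. It is contracted by a step of the minimal model program for $K_Z+N+\varepsilon Q$, and we repeat. The resulting surface is klt. Each of its resolutions is obtained from the minimal one by blowing up points, so its exceptional divisor is an snc forest of rational curves. This applies to $Z$, and also to the surface obtained from $Z$ by contracting a $(-1)$-curve in $Q$.
\end{proof}

\begin{lemma}\label{euler}
Let $Z\to\bar Z$ be the minimal resolution of a rational surface with quotient singularities. Let $Q=\sum C_i$ be the exceptional divisor and $K_Z+\sum a_iC_i$ the pullback of $K_{\bar Z}$. Then
$$
\chi(T_Z(-\log Q))=K_{\bar Z}^2-\rho(\bar Z)+\sum(1-a_i)(b_i-2).
$$
\end{lemma}

\begin{proof}
The left side equals $\chi(T_Z)-\sum\chi(N_{C_i})=2K_Z^2-10+\sum(b_i-1)$. For one summand $K_Z^2$ substitute $K_{\bar Z}^2-\sum a_i(b_i-2)$. For the other substitute $10-\rho(\bar Z)-r$, where $r$ is the number of components of $Q$.
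\end{proof}

\subsection{Mori-reduction when the boundary is big}
A \emph{family} of pairs $(Z,D)$ is a smooth family of surfaces with a relative snc divisor whose components are numbered. We call $(Z,D)$ \emph{parameterizable} if it is the fiber over a complex point of a family which is defined over $\overline{\mathbb Q}$ and whose base is a smooth irreducible rational variety. There are only countably many such families.

If $H^1(T_Z(-\log D))=0$, then $(Z,D)$ is parameterizable, with a point as base. Indeed, if we spread the pair out over a variety defined over $\overline{\mathbb Q}$, then all nearby fibers are isomorphic to it.

\begin{proposition}\label{big}
Let $(Z,\Delta)$ be admissible with $\Delta$ big. Then $(Z,D)$ is parameterizable for every snc divisor $D$ on $Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: blowing up.} Consider a family of pairs $(S,Q)$ over a rational base $T$, where any two components of $Q$ meet at most once. Call the family \emph{split} if its total space is birational over $T$ to $T\times\mathbb P_2$, each component of the divisor is birational over $T$ to $T\times\mathbb P_1$, and every line bundle on a fiber extends to the total space.

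Suppose that $(S,Q)$ lies in a split family. Blow up a point $p\in S$ and add the exceptional curve to $Q$. The point $p$ is a node of $Q$, a smooth point of $Q$, or a point of the complement. Take the corresponding stratum of the total space as a new base and blow up the tautological section. This is a split family containing the new pair. We may also forget components of $Q$.

\emph{Step 2: the curves of square at most $-2$.} Let $-K_Z\equiv P+N$ be the Zariski decomposition. Then $P$ is nef and big and $N\leq\Delta$, so $(Z,N)$ is klt. If $C$ is an irreducible curve with $C^2<0$, then
$$
(K_Z+C)\cdot C<(K_Z+N)\cdot C\leq0,
$$
so $C$ is smooth and rational. If $C^2\leq-2$, then $P\cdot C=0$. This is clear for $C\subset\operatorname{Supp}N$, and otherwise it follows from $(P+N)\cdot C\leq0$.

Let $R$ be the union of the components of $D$ of square at most $-2$. It is negative definite by the Hodge index theorem. We claim that $(Z,R)$ lies in a split family. Contract $R$ by Lemma \ref{contract} and run the minimal model program on the resulting surface. We reach a Mori fiber space $Z_{\min}$ with quotient singularities.

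If $Z_{\min}$ is fibered over $\mathbb P_1$, then $R$ lies in the fibers of a $\mathbb P_1$-fibration of $Z$. So $Z$ is obtained by blowing up a Hirzebruch surface $\mathbb F_e$, and $R$ lies in the total transform of finitely many fibers. We let these fibers vary and apply Step 1.

Otherwise $Z_{\min}$ is a del Pezzo surface of Picard number one. Let $S$ be its minimal resolution and $Q$ the exceptional divisor. The map $Z\to Z_{\min}$ factors through $S$ and contracts $R$. By Step 1 it suffices to put $(S,Q)$ in a split family.

The divisor $-K_S$ is big, and by the Bogomolov--Sommese theorem $\Omega^1_S(\log Q)$ has no big invertible subsheaf (\cite{EV}). By Serre duality $H^2(T_S(-\log Q))=0$. Lemma \ref{euler} gives $\chi(T_S(-\log Q))>-1$, so that
$$
h^1(T_S(-\log Q))\leq h^0(T_S(-\log Q)).
$$
If the right side vanishes, then $(S,Q)$ is rigid and we are done.

If not, then $\mathbb C$ or $\mathbb C^*$ acts algebraically and nontrivially on $S$. Blowing up the base points of the pencil of orbit closures, we get an equivariant map $S'\to S$ and a $\mathbb P_1$-fibration on $S'$. The fixed points in the general fibers sweep out one section for $\mathbb C$ and two sections for $\mathbb C^*$. Every other invariant curve lies in a fiber.

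Contract $S'$ to a surface $\mathbb F_e$. For $\mathbb C^*$ the two sections remain disjoint, because the fixed point set is smooth. For $\mathbb C$ the vector field vanishes to order two along the section, so the section has square at most zero. In either case $\mathbb F_e$ with these sections is determined by $e$. Since $Q$ and the exceptional curves of $S'\to S$ are invariant, Step 1 gives a split family for $S'$ in which all these curves deform. We blow down the exceptional curves in this family and shrink the base. This proves the claim.

\emph{Step 3: the remaining curves.} Every other component $C$ of $D$ is a $(-1)$-curve or is nef. In both cases $H^1(\mathcal O_Z(C))=H^2(\mathcal O_Z(C))=0$. In the nef case this is the Kawamata--Viehweg theorem, since $C-(K_Z+N)\equiv C+P$ is nef and big. Therefore, near the given point of the base, the linear systems $|C|$ form a projective bundle. Take the fiber product of these bundles and restrict to the open set where the total divisor is snc. This is the required family.
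\end{proof}

\begin{remark}
The logarithmic deformations of del Pezzo surfaces of Picard number one are studied in detail, by way of classification, by Palka and Pe\l ka (\cite{PP}). We need only the inequality $h^1\leq h^0$.
\end{remark}

\subsection{Boundary curves and Mori-fibers}
A $(-1)$-curve $E\not\subset\operatorname{Supp}\Delta$ satisfies $\Delta\cdot E=1$. We call $E$ a \emph{bridge} if it meets exactly two components of $\Delta$, each with intersection number one. If the two points of intersection are distinct, then contracting $E$ gives another admissible pair. To find bridges we contract all of the boundary except for one curve of large coefficient, as in the first step of the ``hunt'' of Keel and McKernan (\cite{KMc}).

\begin{proposition}\label{bridge}
Let $(Z,\Delta)$ be admissible and let $C$ be a component of coefficient $a>\frac12$. Assume that the union $Q$ of the other components is negative definite and contains no $(-1)$-curve. Let $Z_C$ be the contraction of $Q$. Then either $Z_C$ is a Mori fiber space, or $Z$ contains a bridge.
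\end{proposition}

\begin{proof}
Since $K_{Z_C}\equiv-aC$ is not nef, there is a $K$-negative extremal ray. Suppose that it contracts a curve. As $Z$ is the minimal resolution of $Z_C$, the proper transform $E$ of this curve is a $(-1)$-curve. It differs from $C$, because the ray is positive on $C$. The curve $E\cup Q$ is negative definite. By Lemma \ref{contract}, $E$ meets at most two components of $Q$, each once.

We have $\Delta\cdot E=1$, and hence $C\cdot E\leq1$. Since all coefficients are less than one, $E$ is a bridge unless it meets $C$ and two components $C_1,C_2$ of $Q$. In that case
$$
a_1+a_2=1-a<\tfrac12 .
$$
By \eqref{adj}, neither of $b_1,b_2$ exceeds three, and they are not both equal to three. They are not both equal to two, because then $(2E+C_1+C_2)^2\geq0$. So we may assume $b_1=2$ and $b_2=3$. Then $a_2\geq\frac13$ and $0<a_1<\frac16$.

By \eqref{adj}, $C_1$ meets a component $C_3$ of $\Delta$ with $a_3\leq2a_1<\frac13$. Thus $C_3$ is different from $C$ and $C_2$, and $b_3=2$. But then $(C_3+2C_1+3E+C_2)^2\geq0$, contrary to the negative definiteness of $E\cup Q$.
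\end{proof}

\section{Fine analysis of the quotient}\label{fine}

\subsection{Representation by a normal crossing pair}
On every smooth projective surface $Z$ birational to $Y$ there is a unique $\mathbb Q$-divisor $\Delta$ such that $K_Z+\Delta$ and $K_Y+B$ have the same pullback to a common resolution. We call it the \emph{crepant boundary}. Its coefficients are less than one. If $\Delta$ is effective and nonzero, then $Z$ is rational, because $q(Z)=0$ and $K_Z\equiv-\Delta$.

\begin{lemma}\label{local}
If $X$ has no odd dihedral point, then $(Y,B)$ has a log resolution with effective crepant boundary. Over the images of the fixed curves of nontrivial central elements, it may be taken to be the minimal resolution of $Y$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\mathrm{GL}_2(\mathbb C)$ be the isotropy group of a point of $X$. Suppose first that the point lies on a fixed curve of a nontrivial central element. Then $\Gamma$ commutes with a reflection, so it is diagonal. Locally $Y$ is toric and $B$ lies in the toric boundary. If $B$ has two branches there, they belong to different components, since the inertia group of one of them contains a central element which does not fix the other. So the minimal resolution is a log resolution. On a minimal resolution the crepant boundary of an effective pair is always effective.

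In general put $\Gamma_s=\Gamma\cap\mathrm{SL}_2(\mathbb C)$. Let $U$ be the minimal resolution of $\mathbb C^2/\Gamma_s$, with exceptional divisor $\Theta$. The cyclic group $\mu=\Gamma/\Gamma_s$ acts on $U$. Since $K_U=0$, the crepant boundary on $U/\mu$ is the branch divisor, which is effective.

Suppose that no element of $\mu$ exchanges two adjacent components of $\Theta$. Then near each point of $U$ the isotropy group is diagonal in coordinates whose axes contain $\Theta$ and all fixed curves. Two fixed curves which meet have inertia groups of different orders. Hence the minimal resolution of $U/\mu$ has the required properties.

Otherwise $\Theta$ is of type $A_{2j}$, and a generator $h$ of $\mu$ exchanges the two branches at the middle node $u$. Its eigenvalues at $u$ are $\pm\lambda$. If $\lambda^2\neq1$, we first blow up $u$. The new curve has an inertia group of order $r\geq2$, so its image has coefficient $1-\frac2r\geq0$, and we proceed as before. If $\lambda^2=1$, then $|\mu|=2$. The elements of $\Gamma\setminus\Gamma_s$ have determinant $-1$ and exchange the eigenlines of the cyclic group $\Gamma_s$ of order $2j+1$. They are therefore reflections, and the point is odd dihedral.
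\end{proof}

\begin{lemma}\label{recover}
Let $(Z,D)$ be an snc pair with $Z$ rational. Assume one of the following.
\begin{enumerate}
\item[(a)] $Z\to Y$ is a log resolution, and $D$ consists of the exceptional curves and the proper transform of $B$.
\item[(b)] $G$ is purely nonsymplectic of order $n$, $Z$ is birational to $Y$, and $D$ contains the support of the crepant boundary $\Delta$.
\end{enumerate}
Then every deformation of $(Z,D)$ induces, locally on the base, a deformation of $(X,G)$. The equivalence class of each resulting pair depends only on the corresponding fiber and the numbering of its components.
\end{lemma}

\begin{proof}
In case (a), since $X$ is simply connected, the kernel of $\pi_1(Z\setminus D)\to G$ is normally generated by the $r_i$-th powers of the meridians of the $B_i$. A family of snc pairs is topologically locally trivial, so the same rule defines a Galois cover of each fiber.

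In case (b), $\omega^{\otimes n}$ descends to a rational $n$-canonical form $\theta$ on $Z$ with divisor $-n\Delta$, and $X$ is birational to the cover defined by $\sqrt[n]{\theta}$. The relation $n(K_Z+\Delta)\sim0$ persists under deformation and determines $\theta$ up to a constant.

In both cases the normalized covers have cyclic quotient singularities of constant type. We resolve them simultaneously and blow down, using the stability of $(-1)$-curves. This gives a family of K3-surfaces with a $G$-action.
\end{proof}

We use this lemma as follows. Suppose that an irreducible unirational variety $T$ parameterizes such pairs, and that the given pair is among them. It is enough that they form a family after a finite base change. The covering construction is algebraic after a further finite base change, so it defines a rational map $T\dashrightarrow\mathcal M$. The closure of the image contains $(X,G)$. Since $\mathcal M$ is not a countable union of proper closed subsets, \emph{it is unirational if countably many such $T$ account for its very general members.} In particular this holds if the very general member has a parameterizable pair $(Z,D)$ as in Lemma \ref{recover}.

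\begin{proof}[Proof of Theorem \ref{groups}]
The hypotheses are invariant under deformation. Let $\phi:Z\to Y$ be the resolution of Lemma \ref{local}. Write $B=B'+B''$, where $B'$ is the part coming from the fixed curves of central elements. The resolution is minimal over $B'$, and so the crepant boundary of $(Y,B'')$ on $Z$ is effective. Hence $\Delta\geq\phi^*B'$. The support of $B'$ carries a divisor of positive square, so $\Delta$ is big. Now apply Proposition \ref{big} and Lemma \ref{recover}(a).
\end{proof}

\subsection{Reduction to an elliptic fibration}
From now on $G$ is purely nonsymplectic of order $n\geq4$, and $(X,G)$ is very general in $\mathcal M$. A \emph{model} is an admissible pair $(Z,\Delta)$, where $Z$ is birational to $Y$ and $\Delta$ is the crepant boundary. We write $D=\operatorname{Supp}\Delta$.

Models exist by Lemma \ref{local}. Indeed, $\Delta=0$ would make $Z$ an Enriques surface and force $n=2$. Since $\mathrm{Pic}(Z)$ is torsion free and the cover defined by $\sqrt[n]\theta$ is irreducible, $n$ is the least common denominator of the coefficients of $\Delta$.

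Let $\tilde X$ be the minimal resolution of the normalized cover of $Z$. The form $\omega$ has no zeros on $\tilde X$ outside the preimage of $D$. So $\tilde X\to X$ contracts only curves lying over $D$.

\begin{lemma}\label{general}
No model contains a $(-2)$-curve disjoint from $D$. The contraction of a bridge in a model is again a model.
\end{lemma}

\begin{proof}
Such a $(-2)$-curve would lift to $n$ disjoint $(-2)$-curves in $X$ which are permuted freely. Then $\mathrm{Pic}(X)\otimes\mathbb C$ would contain the regular representation of $G$. But the period of $X$ is a very general point of an open subset of the projectivized $\chi$-eigenspace of $H^2(X,\mathbb C)$. So $\mathrm{Pic}(X)$ is orthogonal to that eigenspace, a contradiction.

Suppose that a bridge passes through a node of $D$. The two coefficients at this node add up to one. Blowing it up gives a model in which the bridge has become a $(-2)$-curve disjoint from the boundary, which is impossible.
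\end{proof}

\begin{lemma}\label{pencil}
Let $f\neq0$ be a nef divisor on a model with $f^2=f\cdot\Delta=0$. Then $f$ is proportional to the fiber class of a genus one fibration $Z\to\mathbb P_1$. It is the quotient of a genus one fibration of $X$, on whose base $G$ acts faithfully.
\end{lemma}

\begin{proof}
The pullback of $f$ to $\tilde X$ has degree zero on all curves over $D$. It therefore comes from an invariant nef class of square zero on $X$. Such a class defines an invariant genus one fibration (\cite[Ch.~VIII]{BHPV}), which descends to $Z$. The fibers on $Z$ have genus one because $K_Z\cdot f=0$. Hence an element of $G$ acting trivially on the base acts on the general fiber by a translation. It is then symplectic, and so it is trivial.
\end{proof}

\begin{proposition}\label{reduction}
There is a model with one of the following properties.
\begin{enumerate}
\item The boundary $\Delta$ is big.
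\item We have $H^1(T_Z(-\log D))=0$.
\item The curve $D$ lies in fibers of a genus one fibration and contains a whole fiber.
\item The curve $D$ lies in fibers of a genus one fibration, and all coefficients of $\Delta$ are at most $\frac12$.
\end{enumerate}
\end{proposition}

If $D$ is not negative semidefinite, then (1) holds. If it is semidefinite but not definite, it supports a nonzero effective divisor orthogonal to all its components, and Lemma \ref{pencil} gives (3). The next two lemmas treat the negative definite case.

\begin{lemma}
If $D$ is negative definite and some coefficient exceeds $\frac12$, then some model satisfies (1), (2) or (3).
\end{lemma}

\begin{proof}
We use induction on $\rho(Z)$. Suppose that $D$ contains a $(-1)$-curve. By Lemma \ref{contract} its contraction is a model. By \eqref{adj} this curve has two neighbors, both with larger coefficients, so the largest coefficient survives. Contracting a bridge also gives a model with the same largest coefficient. In either case we are done, by induction or by the preceding paragraph.

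By Proposition \ref{bridge} we may thus assume that $D$ contains no $(-1)$-curve and that $Z_C$ is a Mori fiber space. Then the contraction $\bar Z$ of all of $D$ has $\rho(\bar Z)=1$ and $K_{\bar Z}\equiv0$. Some $b_i$ is at least three, so Lemma \ref{euler} gives $\chi(T_Z(-\log D))\geq0$. To prove (2) it is enough to show that $h^0=h^2=0$.

A connected group of automorphisms of $(Z,D)$ multiplies $\theta$ by constants. A finite cover of it then acts on $X$, so the group is trivial and $h^0=0$.

By duality, $h^2$ is the dimension of $H^0(\Omega^1_Z(\log D)\otimes K_Z)$. Write the pullback of such a section to $X$ as $\alpha\otimes\omega$, with $\alpha$ a rational 1-form. A local generator of $K_Z$ pulls back to $h\omega$, where $h^n$ is a local equation of $n\Delta$. Thus $h$ vanishes along every curve of $X$ lying over $D$, and this cancels the logarithmic poles. So $\alpha$ is holomorphic, and $\alpha=0$.
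\end{proof}

We denote by $[b_1,\dots,b_l]$ a chain of rational curves of squares $-b_1,\dots,-b_l$. The Riemann--Roch relation in the next proof is of the kind used for log Enriques surfaces in \cite{Z,Bl}.

\begin{lemma}
If $D$ is negative definite and all coefficients are at most $\frac12$, then $n=4$ and some model satisfies (4).
\end{lemma}

\begin{proof}
Blow up the nodes at which both coefficients equal $\frac12$. The new curves have coefficient zero, so we may assume that there are no such nodes. By \eqref{adj} and Lemma \ref{contract}, all $b_i\geq2$, and every connected component of $D$ contains a curve with $b_i\geq3$.

\emph{The connected components.} Deleting curves from a connected component strictly decreases the solution of \eqref{adj} on the remaining curves. A curve with $b_i\geq5$ has $a_i>\frac12$. The chains $[4]$ and $[2,3,2]$ have coefficients $\frac12$ and $(\frac14,\frac12,\frac14)$, so they cannot be enlarged. The chain $[3,2,\dots,2,3]$ has two adjacent coefficients $\frac12$, so it cannot occur. The same holds for a chain $[3,2,\dots,2]$ of length at least two with two further $(-2)$-curves attached to its last curve. This leaves the following connected components, for which we record $x=1-\sum(1-a_i)(b_i-2)$:
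$$
\begin{array}{c|ccc}
\text{type}&[4]&[2,3,2]&[3,2,\dots,2]\text{ of length }l\geq1\\ \hline
\text{coefficients}&\frac12&\frac14,\frac12,\frac14&\frac{l}{2l+1},\dots,\frac1{2l+1}\\
x&0&\frac12&\frac l{2l+1}
\end{array}
$$

The eigensheaves of the direct image of $\mathcal O_{\tilde X}$ are $\mathcal O_Z(jK_Z+\lfloor j\Delta\rfloor)$ for $0\leq j<n$ (\cite[\S3]{EV}). Those with $j=0,1$ account for all the cohomology of $\mathcal O_X$, so the others have Euler characteristic zero. For $j=n-1$ the sheaf is $\mathcal O_Z(-K_Z-D)$. Let $c$ be the number of connected components of $D$. Then
$$
0=\chi(-K_Z-D)=1+K_Z^2+K_Z\cdot D-c=1+K_Z\cdot(D-\Delta)-c .
$$
This says that the numbers $x$ add up to one. So $D$ consists of $k\geq0$ curves of type $[4]$, together with either three curves of type $[3]$ or two chains $[2,3,2]$. In both cases $K_Z^2=-1-k$.

In the first case $n\geq4$ forces $n=6$. The eigensheaf for $j=3$ then has
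$$
\chi(3K_Z+D)=1+3K_Z^2+2K_Z\cdot D-c=1-3(1+k)+2(3+2k)-(3+k)=1,
$$
a contradiction. So the second case holds and $n=4$.

\emph{The fibration.} We have $\rho(Z)=11+k$, and $D$ has $6+k$ components. Their orthogonal complement $L\subset\mathrm{Pic}(Z)$ is hyperbolic of rank five. By Meyer's theorem it contains nonzero isotropic vectors. Let $A\in L$ be the pullback of an ample divisor on the contraction of $D$. Choose an isotropic $f\in L$ with $f\cdot A$ positive and minimal. By Lemma \ref{pencil} it suffices to show that $f$ is nef.

Suppose that $f\cdot E<0$ for an irreducible curve $E$. Let $\bar E$ be the orthogonal projection of $E$ to $L\otimes\mathbb Q$. Since $\bar E\cdot A>0$, the Hodge index theorem gives $\bar E^2<0$. So $E\cup D$ is negative definite. As $K_Z\cdot E=-\Delta\cdot E\leq0$, Lemmas \ref{contract} and \ref{general} show that $E$ is a $(-1)$-curve joining two curves of coefficient $\frac12$.

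A curve $C$ of type $[4]$ met by $E$ contributes $\frac14C$ to $\bar E-E$. A chain $C'+C+C''$ of type $[2,3,2]$ contributes $\frac14(C'+2C+C'')$. Hence $4\bar E\in L$, and $\bar E^2$, being negative, equals $-\frac12$ or $-\frac14$. The reflection in $\bar E$ therefore preserves $L$ and the positive cone. It decreases $f\cdot A$, contrary to the choice of $f$.
\end{proof}

This completes the proof of Proposition \ref{reduction}.

\subsection{The role of Halphen pencils}
We now consider cases (3) and (4) of Proposition \ref{reduction}. For a boundary with coefficient $\frac12$, the connection with Halphen pencils is developed in \cite{DZ}. For order eleven it appears in \cite{OZ}.

Let $S\to\mathbb P_1$ be the relatively minimal model of the fibration on $Z$, and let $\Delta_S$ be the image of $\Delta$. We use the following facts about rational genus one fibrations (\cite[Ch.~V]{CD}, \cite[Ch.~V]{BHPV}).
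\begin{itemize}
\item There is at most one multiple fiber. It has type $mI_k$ with $k\geq0$, and $-mK_S$ is the class of a fiber. We put $m=1$ if there is no multiple fiber. In that case there is a section, and it is a $(-1)$-curve.
\item The Jacobian $J$ of $S$ is rational and has the same fiber types.
\item The Tate--Shafarevich group of $J$ vanishes. So $S$ is the logarithmic transform of $J$ determined by one local invariant of order $m$. If the fiber is smooth, this invariant is a point of order $m$ on it. If $k\geq1$, it is an element of a group which is identified with $\mathbb Q/\mathbb Z$ canonically up to sign.
\end{itemize}

By Lemma \ref{pencil} we can choose a coordinate $t$ on the base such that $X$ is birational to the pullback of $S$ by $t=s^n$. Over $\mathbb C^*$ this pullback is smooth and relatively minimal, so it is an open subset of $X$. Consequently $\Delta_S$ and the multiple fiber lie over $t=0,\infty$. Since $\Delta_S\equiv-K_S$, we have
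$$
\Delta_S=\beta_0F_0+\beta_\infty F_\infty,\qquad\beta_0+\beta_\infty=\tfrac1m,
$$
where $F_0$ and $F_\infty$ are the scheme-theoretic fibers.

\subsection*{The case where there is no multiple fiber}
Here $\beta_0$ and $\beta_\infty$ are both positive, and both occur as coefficients of $\Delta$. In case (4) they would equal $\frac12$, which gives $n=2$. So we are in case (3).

Since $\Delta\geq0$, the map $Z\to S$ blows up only points at which the boundary has multiplicity at least one. A section of $S$ meets $F_0$ and $F_\infty$ in smooth points, so it avoids these centers. It is therefore a bridge $E$ on $Z$. After contracting $E$, the pullback of the new boundary is $\Delta+E$. Its support contains a fiber and a section, so it is big. We have found a model of type (1).

\subsection*{The case where $F_0$ is multiple}
A fibration on a K3-surface has no multiple fibers, so $m$ divides $n$. Let $\gamma_i$ be the log canonical threshold of $F_i$ in $S$. Then $\gamma_0=\frac1m$. Log canonical thresholds are preserved by crepant finite and birational maps. Hence the threshold of the corresponding fiber of $X$ is $n(\gamma_i-\beta_i)$, and this is at most one. Adding the two inequalities gives
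$$
n\gamma_\infty\leq2 .
$$
A reduced Kodaira fiber has threshold at least $\frac23$. The types $I_l^*$, $IV^*$, $III^*$ and $II^*$ have thresholds $\frac12$, $\frac13$, $\frac14$ and $\frac16$. Since $n\geq4$, the fiber $F_\infty$ has one of these four types, and
$$
m\leq n\leq12 .
$$
For the type $I_l^*$ we have $n=4$, and $l\leq4$ because $S$ is rational.

\begin{lemma}\label{eleven}
If $m=11$, then some model has big boundary.
\end{lemma}

\begin{proof}
Here $n=11$ and $F_\infty$ has type $II^*$. The number $11\beta_\infty\leq1$ is an integer. It is nonzero, since otherwise the components of $F_0$ would have coefficient one. So $\Delta_S=\frac1{11}F_\infty$, and $(S,\Delta_S)$ is a model.

Apply Proposition \ref{bridge} to the component $C$ of multiplicity six. The surface $S_C$ has Picard number two. If it were a Mori fiber space, the general fiber $\ell$ would satisfy $\frac6{11}C\cdot\ell=2$, which is impossible. So there is a bridge. It is horizontal, and as above its contraction has big boundary.
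\end{proof}

\begin{lemma}\label{halphen}
If $m\geq2$ and $m\neq11$, then $(S,F_0+F_\infty)$ belongs to one of countably many families of Halphen surfaces with irreducible unirational parameter space, in which the types of these two fibers are constant.
\end{lemma}

\begin{proof}
Suppose first that the reduced fiber over $0$ is smooth. By Tate's algorithm at $t=\infty$ (\cite{T}), the Jacobian has an equation
$$
y^2=x^3+p_2(t)x^2+p_4(t)x+p_6(t)
$$
with the following upper bounds for the degrees, where a dash means $p_6=0$:
$$
\begin{array}{c|cccccccc}
F_\infty&I_0^*&I_1^*&I_2^*&I_3^*&I_4^*&IV^*&III^*&II^*\\ \hline
p_2&1&1&1&1&1&0&0&0\\
p_4&2&1&1&0&0&1&1&0\\
p_6&3&2&1&0&-&2&1&1
\end{array}
$$
The algorithm only translates $x$ by polynomials of degree at most two, so these forms are global. Conversely, the fiber at infinity has the stated type on an open subset of each of these spaces of polynomials.

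Let $T$ parameterize such equations with smooth fiber at $t=0$, together with a point of order $m$ on that fiber. This fiber depends only on the constant terms of the $p_i$, and all other coefficients are free. Except in the case $I_4^*$, the constant terms and the point amount to a translation of $x$ and a triple consisting of an elliptic curve, a nonzero 1-form and a point of order $m$. These triples form a unirational surface, since $X_1(m)$ has genus zero for $m\leq10$ and $m=12$. In the case $I_4^*$ the translation is replaced by a marked point of order two, and $m$ divides four. All modular curves of level dividing four have genus zero, so every component of $T$ is again unirational.

To each point of $T$ we attach the corresponding logarithmic transform. After a finite base change the rational double points of the Weierstrass models can be resolved simultaneously, and the logarithmic transformation can be carried out in the family.

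Now suppose that $F_0$ has type $mI_k$ with $k\geq1$. On $J$ consider the boundary $\frac9{10}J_0+\frac1{10}J_\infty$, where $J_0$ and $J_\infty$ are the two fibers. If $k=1$, blow up the node of $J_0$. This gives an admissible pair. Contracting the zero section makes its boundary big, so Proposition \ref{big} applies.

In the resulting family, the two components joined by the zero section meet in exactly one point. Blow up this point and, if $k=1$, undo the first blow-up. We obtain surfaces with two disjoint anticanonical divisors of the types of $J_0$ and $J_\infty$. These are elliptic surfaces with a section, parameterized by a rational variety. We apply the logarithmic transformation with the given invariant in $\mathbb Q/\mathbb Z$. The ambiguity of sign does not affect the result, because it is absorbed by the inversion of the Jacobian.

All these families depend only on discrete data.
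\end{proof}

\begin{remark}
For every $m\geq7$, the admissible pairs $(S,\frac1mF_\infty)$ with a fiber of type $II^*$ and a smooth fiber of multiplicity $m$ are parameterized by an open subset of $X_1(m)$. So Proposition \ref{big} fails without the bigness assumption, and the bound $m\leq12$ is essential in our argument. For $m=11$ the curve $X_1(11)$ has genus one, while the corresponding family of K3-surfaces, found in \cite{OZ}, has rational moduli by Lemma \ref{eleven}. Thus a K3-surface in this family does not determine its Halphen pencil.
\end{remark}

\subsection*{Completion of the proof of Theorem \ref{cyclic}}
For $n=2$ and $n=3$ the theorem is proved in \cite{Ma1} and \cite{MOT}. Let $n\geq4$, let $(X,G)$ be very general in $\mathcal M$, and choose a model as in Proposition \ref{reduction}.

In case (1) the pair $(Z,D)$ is parameterizable by Proposition \ref{big}, and in case (2) it is parameterizable because it is rigid. In cases (3) and (4) we have found a model of type (1) if $m=1$ or $m=11$. For all other $m$ we use the families of Lemma \ref{halphen}, after blowing up the node if $F_0$ has type $mI_1$.

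In every case Lemma \ref{recover}(b) applies. So countably many unirational parameter spaces account for the very general members of $\mathcal M$, and one of them dominates $\mathcal M$. \qed

\end{document}
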